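\documentclass[11pt,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact sound waves and laser instability of acoustic black and white holes in a tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the acoustic black and white holes that gravity creates in a thin tube. Tsuda, Tomizawa and Suzuki solved this flow for $\gamma=5/3$, found its sound waves in a near-sonic approximation, and left its stability open. We express the flow and the waves as convergent series for every $\gamma>1$ and any amplitude, and derive an exact equation for the growing modes of a closed tube. We prove that their wavy toroidal tube has infinitely many growing modes for every amplitude and every $\gamma\neq3$, and none for $\gamma=3$, and we determine the asymptotic growth rates. The tube therefore acts as a black hole laser although the fluid has no dispersion. In the limit of a deep tube, the energy of a broad band of modes is multiplied by $\sec^2[\pi(3-\gamma)/(2\gamma+2)]$ in each circuit, a factor of two for a monatomic gas.
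\end{abstract}

\maketitle

\section{Introduction}

Hawking's derivation of black hole radiation~\cite{Hawking} rests on the behavior of waves near a horizon. Unruh observed that sound in a transonic flow meets a horizon of the same kind~\cite{Unruh}. Analog black holes have since been designed in many media, with the Laval nozzle~\cite{Sakagami} as the standard example for ordinary fluids (see the review~\cite{BLV}). To make use of such a model, one needs to know the flow, the waves on it, and whether it is stable.

\medskip

For an open nozzle with one black hole horizon, linear stability was studied in Ref.~\cite{Hong}, and nonlinear stability in a finite nozzle was recently proved by Ohnawa and Suzuki~\cite{Ohnawa}. A smooth closed flow must also contain a white hole horizon, at which counterpropagating waves are compressed~\cite{Kulikovskii,Leonhardt}. In a dispersive medium the two horizons can form an amplifying cavity, the black hole laser~\cite{Corley,Coutant}. That mechanism needs short waves which travel against the supersonic flow~\cite{Delhom}. For ring-shaped condensates, which carry such waves, both stable and unstable parameter ranges were found numerically by Garay et al.~\cite{Garay} and by Jain, Bradley and Gardiner~\cite{Jain}. The latter authors used the same potential as we do below, and solved the hydrodynamic flow for $\gamma=2$.

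\medskip

Tsuda, Tomizawa and Suzuki~\cite{TTS} proposed a model in which a perfect fluid is driven through the speed of sound by the height $h(x)$ of a thin tube. They found the exact flow for the heat capacity ratio $\gamma=5/3$, and obtained forward and backward waves for small variations of the height. Their main example is the wavy toroidal tube $h=\lambda\sin^2(x/L)$, whose stability they posed as an open problem.

\medskip

In this article, we remove the restrictions on $\gamma$ and on the amplitude, and use the exact waves to settle the linear stability problem. The series for the flow and the waves come from classical methods. The new results are the exact mode equation~(\ref{eq:mode}) and its consequences~(\ref{eq:main}) and~(\ref{eq:deep}). They show that the wavy toroidal tube has growing modes if and only if $\gamma\ne3$, whatever its amplitude. No dispersion is involved. The forward wave circulates, is amplified in the supersonic region and is attenuated in the subsonic region, and we prove that the gain exceeds the loss at all high frequencies.

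\medskip

Section~\ref{sec:eq} reviews the acoustic equations, and Sec.~\ref{sec:setup} gives the background flow. In Sec.~\ref{sec:waves}, we construct the exact waves and derive the mode equation. In Sec.~\ref{sec:inst}, we solve it asymptotically for the wavy toroidal tube. Section~\ref{sec:summary} collects the results and their limitations.

\section{Acoustic equations}
\label{sec:eq}

Let $x$ be the length along the tube. The density $\rho$ and velocity $v$ obey
\begin{align}
\partial_t\rho+\partial_xj=0,\qquad \partial_tv+\partial_xB=0,\qquad
j=\rho v,\qquad B=\frac{v^2}{2}+\frac{c^2}{\gamma-1}+gh,
\end{align}
where the speed of sound satisfies $c^2\propto\rho^{\gamma-1}$ with $\gamma>1$. Perturbations of a stationary flow, marked by a tilde, satisfy
\begin{align}
\partial_t\tilde\rho+\partial_x\tilde j=0,\qquad \partial_t\tilde v+\partial_x\tilde B=0,\qquad
\tilde j=\rho\tilde v+v\tilde\rho,\qquad \tilde B=v\tilde v+\frac{c^2}{\rho}\tilde\rho .
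\label{eq:lin}
\end{align}
With $\tilde v=-\partial_x\tilde\phi$ and $\tilde B=\partial_t\tilde\phi$, this is the Klein--Gordon equation of the acoustic metric~\cite{Unruh}.

We introduce the forward and backward amplitudes
\begin{align}
a_\pm=e^{q}\tilde B\pm e^{-q}\tilde j=e^q(v\pm c)\Big(\tilde v\pm\frac{c}{\rho}\tilde\rho\Big),\qquad e^{2q}=\frac{\rho}{c}.
\label{eq:apm}
\end{align}
Equation~(\ref{eq:lin}) becomes
\begin{align}
\frac{\partial_ta_\pm}{v\pm c}+\partial_xa_\pm=q'a_\mp ,
\label{eq:coupled}
\end{align}
where a prime denotes $d/dx$. It implies the conservation law
\begin{align}
\partial_t\left(\frac{|a_+|^2}{c+v}+\frac{|a_-|^2}{c-v}\right)+\partial_x\left(|a_+|^2-|a_-|^2\right)=0 .
\end{align}
Thus the backward wave has negative energy where the flow is supersonic.

\section{Setup}
\label{sec:setup}

We take $v>0$, use units in which $\rho=v=c=1$ at the sonic points, and write
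\begin{align}
\delta=\frac{\gamma-1}{2},\qquad k^2=1+\delta,\qquad w=\ln v .
\end{align}
A stationary flow has $\rho=e^{-w}$, $c=e^{-\delta w}$, Mach number $M=e^{k^2w}$, and $q=-(1-\delta)w/2$. Let $\bar h(x)\geq0$ be $g$ times the depth below the sonic points. The Bernoulli formula reads
\begin{align}
U(w)\equiv\frac{e^{2w}-1}{2}+\frac{e^{-2\delta w}-1}{2\delta}=\bar h(x).
\label{eq:bern}
\end{align}
We will often use
\begin{align}
F\equiv\frac{v^2-c^2}{2c},\qquad \frac{dU}{dw}=v^2-c^2=2cF .
\end{align}

Equation~(\ref{eq:bern}) can be solved for any $\gamma$ by the Lambert--Euler series for a trinomial equation. Related expansions for nozzle flows are given in Ref.~\cite{Majdalani}. Lagrange inversion of $1-y=zy^{-\delta}$ about $y=1$ yields
\begin{align}
-\ln y={\cal L}_\delta(z)\equiv\sum_{m=1}^\infty\frac{\Gamma(m+\delta m)}{m!\,\Gamma(1+\delta m)}\,z^m .
\end{align}
By Stirling's formula, the coefficients are of order $m^{-3/2}z_c^{-m}$ with $z_c=\delta^\delta/(1+\delta)^{1+\delta}$, so the series converges for $|z|\leq z_c$. Now Eq.~(\ref{eq:bern}) is $v^2+c^2/\delta=E$, with $E=2\bar h+k^2/\delta$. Taking $y=v^2/E$ and $y=c^2/(\delta E)$ in turn, we obtain
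\begin{align}
w=\begin{cases}
\dfrac12\Big[\ln E-{\cal L}_\delta\big(E^{-1-\delta}/\delta\big)\Big]&\text{(supersonic)},\\[3mm]
-\dfrac1{2\delta}\Big[\ln(\delta E)-{\cal L}_{1/\delta}\big(\delta(\delta E)^{-1-1/\delta}\big)\Big]&\text{(subsonic)}.
\end{cases}
\label{eq:flow}
\end{align}
Both arguments reach their radii of convergence exactly at $\bar h=0$. Hence Eq.~(\ref{eq:flow}) holds on the whole tube, including the sonic points.

We assume that $\bar h$ is smooth with $\bar h''>0$ at its zeros, and we change branch at each zero. The flow is then smooth, because ${\rm sgn}(w)\sqrt{U}$ is an analytic function of $w$ with positive derivative. The surface gravity of a horizon is $|(v-c)'|=k\sqrt{\bar h''/2}$.

By a toroidal tube we mean a periodic profile with two zeros, the black hole horizon $x_{\rm B}$ and the white hole horizon $x_{\rm W}$. With $L=1$, the wavy toroidal tube of Ref.~\cite{TTS} is
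\begin{align}
\bar h=\bar\lambda\cos^2x,\qquad x\sim x+2\pi,\qquad x_{\rm B}=\frac\pi2,\qquad x_{\rm W}=\frac{3\pi}2 .
\label{eq:wavy}
\end{align}
Here $\bar\lambda$ is $g\lambda$ divided by the squared speed of sound at the horizons, and can be any positive number. Both surface gravities equal $\kappa=k\sqrt{\bar\lambda}$.

\section{Exact wave propagation}
\label{sec:waves}

\subsection{Forward and backward waves}

On either side of $x_{\rm B}$, we define the travel times $\tau_\pm$ and a tortoise coordinate $\xi$ by
\begin{align}
\tau_\pm'=\frac1{v\pm c},\qquad \tau_+(x_{\rm B})=0,\qquad \xi=\tau_--\tau_+,\qquad \xi'=\frac1F .
\end{align}
In both the supersonic and the subsonic region, $\xi$ runs from $-\infty$ at $x_{\rm B}$ to $+\infty$ at $x_{\rm W}$. For the infinite tube with a single bump~\cite{TTS}, spatial infinity takes the place of $x_{\rm W}$.

Substituting $a_\pm=e^{-i\omega(t-\tau_+)}f_\pm$ in Eq.~(\ref{eq:coupled}), we find a Zakharov--Shabat system~\cite{ZS},
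\begin{align}
\frac{df_+}{d\xi}=Qf_-,\qquad \frac{df_-}{d\xi}=i\omega f_-+Qf_+,\qquad Q\equiv\frac{dq}{d\xi}.
\label{eq:f}
\end{align}
From now on, $f$ denotes the solution that tends to $(1,0)$ at $x_{\rm B}$. It obeys
\begin{align}
f_+(\xi)=1+\int_{-\infty}^\xi f_-\,dq,\qquad f_-(\xi)=\int_{-\infty}^\xi e^{i\omega(\xi-\xi_1)}f_+(\xi_1)\,dq(\xi_1).
\label{eq:int}
\end{align}
Iteration gives a multiple-reflection series of Bremmer type~\cite{Bremmer}, $f_+=\sum_m I_{2m}$ and $f_-=\sum_m I_{2m+1}$, where
\begin{align}
I_0=1,\qquad I_{2m+1}=\int_{-\infty}^\xi e^{i\omega(\xi-\xi_1)}I_{2m}(\xi_1)\,dq(\xi_1),\qquad I_{2m+2}=\int_{-\infty}^\xi I_{2m+1}\,dq .
\end{align}
For $\im\omega\geq0$ the exponentials have modulus at most one, and therefore
\begin{align}
|I_m|\leq\frac{D^m}{m!},\qquad D=\int|dq|=\frac{|3-\gamma|}{4}\int|d\ln v| ,
\label{eq:bound}
\end{align}
where the integral is taken over the region considered.

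For real $\omega$, a second solution of Eq.~(\ref{eq:f}) is $e^{i\omega\xi}(f_-^*,f_+^*)$. Since $\tilde\phi\propto e^{-q}(a_++a_-)$, the exact forward and backward waves of real frequency $\omega\neq0$ are
\begin{align}
\tilde\phi^{\rm(for)}=v^{(3-\gamma)/4}e^{-i\omega(t-\tau_+)}\sum_{m=0}^\infty I_m,\qquad
\tilde\phi^{\rm(back)}=v^{(3-\gamma)/4}e^{-i\omega(t-\tau_-)}\sum_{m=0}^\infty I_m^* .
\label{eq:waves}
\end{align}
The series converge for any amplitude, uniformly in position and frequency. The near-sonic waves of Ref.~\cite{TTS} are the leading expansions in $\sqrt{\bar\lambda}$ of the terms $m=0$.

We define the scattering coefficients of a region by
\begin{align}
\alpha(\omega)=f_+(\infty),\qquad \beta(\omega)=\int_{-\infty}^\infty e^{-i\omega\xi}f_+\,dq ,
\label{eq:ab}
\end{align}
so that $f_-\simeq\beta e^{i\omega\xi}$ as $\xi\to\infty$ for real $\omega$. Equation~(\ref{eq:f}) gives
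$d(|f_+|^2-|f_-|^2)/d\xi=2\im\omega\,|f_-|^2$. Hence
\begin{align}
|\alpha|^2=1+|\beta|^2\quad(\omega\ \text{real}),\qquad |f_+|\geq1\quad(\im\omega\geq0).
\label{eq:unit}
\end{align}
Backscattering of this kind, on both sides of a single horizon, was studied for condensates in Refs.~\cite{Anderson,Fabbri}.

\subsection{Modes of a toroidal tube}

By a growing mode we mean a solution of Eq.~(\ref{eq:lin}) on the whole circle, in the sense of distributions, which is proportional to $e^{-i\omega t}$ with $\im\omega>0$ and has integrable $\tilde\rho$ and $\tilde v$. Then $\tilde j$ and $\tilde B$, and hence $a_\pm$, are continuous at the horizons.

The Wronskian of two solutions of Eq.~(\ref{eq:f}) is proportional to $e^{i\omega\xi}$, which diverges at $x_{\rm B}$. A growing mode is therefore a multiple of $f$ in each region. Conversely, Eq.~(\ref{eq:int}) shows that $f_-$ vanishes at both horizons and that $\int|f_-|d\xi<\infty$. This makes $a_-/(v-c)$ integrable in $x$, and so $\tilde\rho$ and $\tilde v$ are integrable.

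The only condition left is the continuity of $a_+$. At $x_{\rm B}$ it makes the two multiples equal. At $x_{\rm W}$ it then gives
\begin{align}
e^{i\omega T}\,\frac{\alpha_{\rm sup}(\omega)}{\alpha_{\rm sub}(\omega)}=1,\qquad T=\oint\frac{dx}{v+c}.
\label{eq:mode}
\end{align}
The growing modes are exactly the roots of this equation with $\im\omega>0$.

This has the form of a laser condition. In a circuit of duration $T$, the energy flux of the forward wave is multiplied by $|\alpha_{\rm sup}|^2$ as it sheds backward waves of negative energy. It is divided by $|\alpha_{\rm sub}|^2$ as it sheds backward waves of positive energy. Equations~(\ref{eq:bound}) and~(\ref{eq:unit}) bound every growth rate by
\begin{align}
T\im\omega\leq\ln\cosh D_{\rm sup}.
\label{eq:upper}
\end{align}

For $\gamma=3$ we have $q=0$ and $\alpha=1$, so there is no growing mode. For other $\gamma$, the answer depends on the shape of the tube. Consider, for example, the profile given parametrically by
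\begin{align}
w=w_0\sin\theta,\qquad \frac{dx}{d\theta}=\frac{F(w)}{\kappa\sin\theta},\qquad \bar h=U(w),\qquad \theta\sim\theta+2\pi,
\label{eq:dual}
\end{align}
with any $w_0,\kappa>0$. It is smooth, because $F(w)/w$ is analytic and positive. Its two regions have $w=\pm w_0\sech\kappa\xi$. Since $\alpha$ is even in $Q$, we get $\alpha_{\rm sup}=\alpha_{\rm sub}$. Equation~(\ref{eq:mode}) then reduces to $e^{i\omega T}=1$, and no mode grows.

We next locate the high-frequency roots for a general toroidal tube. Let $\kappa_0$ be the smaller surface gravity, so that $Q={\cal O}(e^{-\kappa_0|\xi|})$. Absorbing a factor $e^{\kappa_0|\xi|/2}$ into each $dq$ in Eq.~(\ref{eq:bound}) shows that $\alpha$ is analytic and bounded for $\im\omega>-\kappa_0/2$. The Riemann--Lebesgue lemma, applied term by term, gives $\alpha\to1$ as $\re\omega\to\infty$, uniformly for $|\im\omega|<\kappa_0/2$. Thus $\Lambda=\ln(\alpha_{\rm sup}/\alpha_{\rm sub})$ tends to zero near the real axis, and by Cauchy's formula so does $d\Lambda/d\omega$.

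Equation~(\ref{eq:mode}) becomes $T\omega=2\pi n+i\Lambda(\omega)$ with integer $n$. For large $n$, the contraction principle gives a root $\omega_n=2\pi n/T+o(1)$. It satisfies $T\im\omega_n=\re\Lambda(\re\omega_n)+o(1)\im\omega_n$, that is,
\begin{align}
\im\omega_n=\frac{1+o(1)}{2T}\,\ln\frac{1+|\beta_{\rm sup}|^2}{1+|\beta_{\rm sub}|^2}\bigg|_{\omega=\re\omega_n}.
\label{eq:rate}
\end{align}

\section{Instability of the wavy toroidal tube}
\label{sec:inst}

We now take the profile~(\ref{eq:wavy}) with $\gamma\neq3$, that is, $\delta\neq1$. The letter $C$ denotes positive constants. We place $\xi=0$ at the bottom of each valley, so that $Q$ is odd. From $dw/d\xi=\bar h'/(2c)$ and $\bar h'^2=4\bar h(\bar\lambda-\bar h)$, we have
\begin{align}
\xi_w\equiv\frac{d\xi}{dw}=\frac{e^{-\delta w}}{\sqrt{U(\bar\lambda-U)}}
\label{eq:xiw}
\end{align}
on the first half of the supersonic valley. There $w$ increases from $0$ to the value $w_*$ with $U(w_*)=\bar\lambda$. On the other three halves, Eq.~(\ref{eq:xiw}) holds up to sign.

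It is convenient to use $u_\pm=e^{-i\omega\xi/2}(f_+\pm f_-)$ and $X=i\omega(\xi-\xi_0)/2$, where $\xi_0$ is a constant. They satisfy
\begin{align}
\frac{du_\pm}{dw}=-\frac{dX}{dw}\,u_\mp\mp\frac{1-\delta}{2}\,u_\pm .
\label{eq:u}
\end{align}
Because $Q$ is odd, $(u_+(-\xi),-u_-(-\xi))$ is also a solution, and so is $u^*(-\xi)$ for real $\omega$. Comparing their Wronskians with $u$ at $\xi=0$ and at $\xi\to\infty$, we find
\begin{align}
\alpha=u_+u_-\big|_{\xi=0},\qquad \beta=i\im(u_-^*u_+)\big|_{\xi=0}.
\label{eq:wron}
\end{align}

In two limits below, $X$ becomes proportional to $e^{-pw}$ with $p>|1-\delta|$. Equation~(\ref{eq:u}) then reads $du_\pm/dX=-u_\mp\pm su_\pm/X$, with $s=(1-\delta)/(2p)$ and $|s|<1/2$. It is solved by modified Bessel functions~\cite{DLMF},
\begin{align}
u_\pm=\sqrt{\frac{2X}{\pi}}\,K_{1/2\mp s}(X)\simeq
\begin{cases}
e^{-X}&(X\to\infty),\\[1mm]
\pi^{-1/2}\,\Gamma(\tfrac12\mp s)\,(X/2)^{\pm s}&(X\to0).
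\end{cases}
\label{eq:bessel}
\end{align}
This is the only solution with $e^Xu\to(1,1)$ along a given ray with $|\arg X|\leq\pi/2$. Indeed, any other such solution has zero Wronskian with it.

We will use the following matching argument. Suppose that, after a shift of $w$, the functions $X(w)$ and $dX/dw$ converge locally uniformly to the exponential form. Suppose also that a family of solutions satisfies
\begin{align}
e^Xu=(1,1)+{\cal O}(1/|X|)+o(1)
\label{eq:match}
\end{align}
along a curve that tends to such a ray. Here $|X|$ is large and fixed, and $o(1)$ refers to the limit of the family. The solutions are bounded at one point, so every subsequence has a locally uniformly convergent subsequence. By the uniqueness just noted, each limit is Eq.~(\ref{eq:bessel}). Hence the whole family converges to it.

\subsection{Gain in the supersonic region}

Reflection at high frequency is exponentially weak and is governed by complex singularities~\cite{Pokrovskii,Berry}. The task is to find which singularity controls it. We write $w=r+ib$, set $b_\infty=\min(\pi/2,\pi/(2\delta))$, and note that
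\begin{align}
\im U&=\frac{e^{2r}\sin2b}{2}-\frac{e^{-2\delta r}\sin2\delta b}{2\delta},\label{eq:imU}\\
-U(ib)&=2\int_0^b\sin(k^2y)\,e^{i(1-\delta)y}\,dy .\label{eq:Uib}
\end{align}
We choose a contour ${\cal C}$ from $w=0$ to $+\infty+ib_\infty$ as follows.
\begin{itemize}
\item For $\delta<1$, it is the curve $e^{2k^2r}=\sin(2\delta b)/(\delta\sin2b)$, $0<b<\pi/2$, on which $U$ is real. Since $y\cot y$ decreases on $(0,\pi)$, $r$ increases from $0$ to $\infty$ along it. Since $dU/dw\neq0$ for $r>0$ and $U\simeq-k^2b^2$ near the origin, $U$ is negative on it.
\item For $\delta>1$, it follows the imaginary axis up to $ib_\infty$ and then runs horizontally. On it $\im U>0$, because $\delta\sin2b>\sin2\delta b$ for $0<b\leq b_\infty$.
\end{itemize}
In both cases $\im U>0$ between ${\cal C}$ and the real axis. Therefore Eq.~(\ref{eq:xiw}) continues analytically from $(0,w_*)$ to this domain. With $\vartheta=\arg U\in(0,\pi]$, we have $\vartheta-\pi\leq\arg(\bar\lambda-U)\leq0$, and so
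\begin{align}
-\delta b-\frac\vartheta2\leq\arg\xi_w\leq\frac\pi2-\delta b-\vartheta .
\label{eq:arg}
\end{align}

The key property is that $\im\xi$ strictly decreases along ${\cal C}$, that is, $-\pi<\arg d\xi<0$. There are three cases.
\begin{itemize}
\item For $\delta<1$, we have $\vartheta=\pi$, $0<\arg dw<\pi/2$ and $\delta b<\pi/2$, which suffices by Eq.~(\ref{eq:arg}).
\item On the vertical part for $\delta>1$, we have $k^2b<\pi$, so Eq.~(\ref{eq:Uib}) gives $\vartheta>\pi-(\delta-1)b$. Then $-\pi/2<\arg d\xi\leq\pi-\delta b-\vartheta<0$.
\item On the horizontal part, $\delta b=\pi/2$ and $0<\vartheta<\pi$. Then $-\pi/2-\vartheta/2\leq\arg d\xi\leq-\vartheta$.
\end{itemize}

On the real half-line $w>w_*$, the coordinate $\xi$ is imaginary and tends to $iY$, where
\begin{align}
Y=\int_{w_*}^\infty\frac{e^{-\delta w}\,dw}{\sqrt{U(U-\bar\lambda)}}=\int_0^\infty\frac{dy}{F}\bigg|_{U=\bar\lambda\cosh^2y,\ w>0}.
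\label{eq:Y}
\end{align}
For large $r$, we have $\xi_w=2ie^{-(2+\delta)w}[1+{\cal O}(e^{-2r})]$, uniformly in $b$. Since $\beta(-\omega)=\beta(\omega)^*$, we may take $\omega=-\Omega$ with $\Omega\to\infty$. Choosing $\xi_0=iY$, we get
\begin{align}
X=e^{i\pi-(2+\delta)(w-r_\Omega)}\left[1+{\cal O}(e^{-2r})\right],\qquad e^{(2+\delta)r_\Omega}=\frac{\Omega}{2+\delta}.
\end{align}
Thus $\arg X=\pi$ on the real axis, while on ${\cal C}$ it tends to $\pi-(2+\delta)b_\infty\in(-\pi/2,\pi/2)$.

We now verify Eq.~(\ref{eq:match}) on ${\cal C}$. As an equation in $w$, Eq.~(\ref{eq:f}) has a regular singular point at $w=0$ with exponents $0$ and $i\omega/\kappa$, and $f$ is the solution analytic there. Hence Eq.~(\ref{eq:int}) holds along ${\cal C}$. Let
\begin{align}
J(w)=\int_0^we^{-\Omega\im(\xi_1-\xi)}\,|dq(\xi_1)| ,
\end{align}
so that $|f_-|\leq J\sup|f_+|$ and $|f_+-1|\leq\sup|f_+|\int J\,|dq|$. The suprema and integrals are over the part of ${\cal C}$ up to $w$.

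On any bounded part of ${\cal C}$, strict monotonicity and dominated convergence give $\int J\,|dq|\to0$. Beyond a fixed large $r_0$, we have $|dq|\leq C\,dr$ and $-d\im\xi\geq C^{-1}e^{-(2+\delta)r}dr$. For $r\geq r_0+1$, the part of ${\cal C}$ before $r_0$ contributes ${\cal O}(e^{-\Omega/C})$ to $J$, and the rest contributes at most
\begin{align}
C\int_0^\infty\exp\left(-C^{-1}\Omega e^{-(2+\delta)r}y\right)dy={\cal O}(1/|X|).
\end{align}
Therefore $J={\cal O}(1/|X|)$ and $\int J\,|dq|={\cal O}(1/|X|)+o(1)$. This gives $f=(1,0)+{\cal O}(1/|X|)+o(1)$.

Since $e^{\Omega Y/2}u_\pm=e^{-X}(f_+\pm f_-)$, the matching argument shows that $e^{\Omega Y/2}u$ converges to Eq.~(\ref{eq:bessel}), with $s$ equal to
\begin{align}
\mu\equiv\frac{1-\delta}{2(2+\delta)}=\frac{3-\gamma}{2(\gamma+3)} .
\end{align}
For real $w>w_*$, the system~(\ref{eq:u}) is real and traceless, so $\im(u_-^*u_+)$ keeps the value that it has at $\xi=0$. For the limiting solution we evaluate it at $X\to0$ with $\arg X=\pi$. The result is $\pi^{-1}\Gamma(\frac12-\mu)\Gamma(\frac12+\mu)\sin2\pi\mu=2\sin\pi\mu$. By Eq.~(\ref{eq:wron}), we obtain
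\begin{align}
|\beta_{\rm sup}(\omega)|=2|\sin\pi\mu|\,e^{-Y|\omega|}\,[1+o(1)]\qquad(|\omega|\to\infty).
\label{eq:gain}
\end{align}

\subsection{Loss in the subsonic region}

We show that $\beta_{\rm sub}$ decays strictly faster. The comparison rests on the identity
\begin{align}
\frac{dF^2}{dU}=\frac1c\frac{dF}{dw}=\frac{\delta+(2+\delta)M^2}{2}.
\label{eq:id}
\end{align}
On the supersonic branch, $M^2>v^2>1+2U$, so Eq.~(\ref{eq:id}) integrates to $F^2>k^2U+U^2$. Inserting this in Eq.~(\ref{eq:Y}) and substituting $z=\tanh y$, we find
\begin{align}
\kappa Y<\int_0^1\frac{dz}{\sqrt{1+\bar\lambda/k^2-z^2}}=\arctan\frac{k}{\sqrt{\bar\lambda}}\equiv\eta_0 .
\label{eq:Ybound}
\end{align}
It is thus enough to continue the subsonic flow to the strip $|\im\xi|<\eta_0/\kappa$.

In the subsonic valley $|x|<\pi/2$, we put $\sin x=\tanh\zeta$, so that $\bar h=\bar\lambda\sech^2\zeta$. For $|\im\zeta|<\eta_0$, we have $\re\cosh\zeta>0$ and
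\begin{align}
\frac{(\re\cosh\zeta)^2}{\cos^2\eta_0}-\frac{(\im\cosh\zeta)^2}{\sin^2\eta_0}>1 .
\end{align}
In terms of $\vartheta=\arg\bar h\in(-\pi,\pi)$, this says that $\bar h$ lies in the set
\begin{align}
S:\qquad 0<|\bar h|<k^2\cos^2\frac\vartheta2+\bar\lambda\cos\vartheta-\frac{\bar\lambda^2}{k^2}\sin^2\frac\vartheta2 .
\end{align}
This set is a union of straight segments from the origin. Where $\re\bar h\leq0$, its points satisfy
\begin{align}
|\bar h|<k^2\cos^2\frac\vartheta2\leq\frac{k^2}2 .
\label{eq:card}
\end{align}

We continue the subsonic root $w\simeq-\sqrt{\bar h}/k$ of Eq.~(\ref{eq:bern}) along each segment, and claim that $r=\re w$ stays negative. As long as it does, $|dU/dw|\geq e^{-2\delta r}-e^{2r}>0$, so the root can be continued. It cannot run off to $r=-\infty$, where $|U|$ diverges. If $\re\bar h>0$, the inequality $U(r)\geq\re U(w)=\re\bar h$ keeps $r$ away from zero, and the claim follows.

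If $\re\bar h\leq0$, we may assume $\im\bar h<0$ by complex conjugation. The root then starts in the half-strip $r<0$, $0<b<b_\infty$. It cannot reach the side $b=0$, where $U$ is real. For $\delta>1$ it cannot reach the other two sides, where $\im U>0$ by Eq.~(\ref{eq:imU}). For $\delta<1$, both of these sides violate Eq.~(\ref{eq:card}):
\begin{itemize}
\item On $b=\pi/2$, we have $|\im U|\geq\sin(\pi\delta)/(2\delta)\geq1$ if $\delta\leq1/2$, and $\re U<-k^2/(2\delta)$ if $\delta\geq1/2$. In either case $|U|>k^2/2$.
\item On $r=0$, Eq.~(\ref{eq:Uib}) gives $|\arg(-U)|\leq b$, and hence $\cos^2(\vartheta/2)\leq\sin^2(b/2)$. Therefore
\begin{align*}
|U|\geq-\re U=\sin^2b+\frac{\sin^2\delta b}{\delta}>2\sin^2\frac b2\geq k^2\cos^2\frac\vartheta2 .
\end{align*}
\end{itemize}
This proves the claim. Thus $w$ is analytic on $S$, with $|M|<1$ and $|c|>1$. Integrating Eq.~(\ref{eq:id}) along the segments gives $|F|^2\leq k^2|\bar h|$ on $S$.

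The relation $dx/d\xi=F$ now reads
\begin{align}
\frac{d\zeta}{d\xi}=F\cosh\zeta .
\end{align}
The right-hand side is analytic for $|\im\zeta|<\eta_0$ and is bounded there by $k\sqrt{\bar\lambda}=\kappa$. By Cauchy's existence theorem, applied at every real point, $\zeta(\xi)$ is analytic for $|\im\xi|<\eta_0/\kappa$ and satisfies $|\zeta(\xi)-\zeta(\re\xi)|\leq\kappa|\im\xi|$.

Using Eq.~(\ref{eq:Ybound}), we choose $Y_1$ with $Y<Y_1<\eta_0/\kappa$. In the strip $|\im\xi|\leq Y_1$, the function
\begin{align}
Q=\frac{(1-\delta)\bar\lambda}{2c}\sech\zeta\tanh\zeta
\end{align}
is analytic and of order $e^{-\kappa|\re\xi|}$. The series for $f_+$, with the integrals taken along horizontal lines, continues $f_+$ to this strip and bounds it uniformly in real $\omega$. Shifting the contour in Eq.~(\ref{eq:ab}) to $\im\xi=\pm Y_1$, we conclude that
\begin{align}
|\beta_{\rm sub}(\omega)|\leq Ce^{-Y_1|\omega|},\qquad Y_1>Y .
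\label{eq:loss}
\end{align}

\subsection{Growing modes}

Combining Eqs.~(\ref{eq:rate}), (\ref{eq:gain}) and~(\ref{eq:loss}), we arrive at our main result. For every $\bar\lambda>0$ and every $\gamma>1$ with $\gamma\neq3$, the wavy toroidal tube has a growing mode for each sufficiently large $n$. As $n\to\infty$,
\begin{align}
\re\omega_n=\frac{2\pi n}{T}+o(1),\qquad
\im\omega_n=\frac2T\sin^2\!\left(\frac{\pi(3-\gamma)}{2(\gamma+3)}\right)e^{-4\pi nY/T}\,[1+o(1)],
\label{eq:main}
\end{align}
with $T$ and $Y$ given by Eqs.~(\ref{eq:mode}) and~(\ref{eq:Y}). For a monatomic gas, the prefactor is $(2/T)\sin^2(\pi/7)$.

The density of a growing mode may be unbounded at $x_{\rm W}$, so we check that smooth perturbations also grow. For two solutions of Eq.~(\ref{eq:lin}), the form $\oint(\tilde v_1\tilde j_2+\tilde\rho_1\tilde B_2)\,dx$ is symmetric. Its time derivative is therefore $-\oint(\tilde B_1\tilde j_2+\tilde j_1\tilde B_2)'\,dx=0$. The background is even in $x$, so $(t,x)\to(-t,-x)$ turns a growing mode $(\tilde\rho_n(x),\tilde v_n(x))e^{-i\omega_nt}$ into a decaying solution. Pairing this with any smooth solution, we find
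\begin{align}
\oint\left[\tilde v_n(-x)\,\tilde j(t,x)+\tilde\rho_n(-x)\,\tilde B(t,x)\right]dx=A_ne^{-i\omega_nt}.
\end{align}
The constant $A_n$ is a nonzero linear functional of the initial data. Since $\tilde\rho_n$ and $\tilde v_n$ are integrable, $\max_x(|\tilde j|+|\tilde B|)$ grows at least like $e^{t\im\omega_n}$ whenever $A_n\neq0$, that is, for generic smooth data.

\subsection{Deep tube}

The rates~(\ref{eq:main}) are small, but the gain per circuit is of order one when the tube is deep. We let $\bar\lambda\to\infty$, with all constants now independent of $\bar\lambda$. Since $v+c$ is comparable to $(1+\bar h)^{1/2}$ on both branches, $T$ is comparable to $\bar\lambda^{-1/2}\ln\bar\lambda$. We consider $\omega=(2\pi n+z)/T$, where $z$ ranges over a compact subset of the upper half-plane and
\begin{align}
(\ln\bar\lambda)^2\ll n\ll\bar\lambda^{(\gamma+1)/4}\ln\bar\lambda .
\label{eq:band}
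\end{align}
Then $\sqrt{\bar\lambda}\ln\bar\lambda\ll|\omega|\ll\bar\lambda^{1+\delta/2}$ and $\arg\omega\to0$. All the estimates below are uniform in $z$.

We first need a bound on weak reflection. By Eq.~(\ref{eq:f}), the ratio $R=f_-/f_+$ satisfies
\begin{align}
R=\int_{-\infty}^\xi e^{i\omega(\xi-\xi_1)}(1-R^2)\,dq(\xi_1),\qquad \ln f_+=\int_{-\infty}^\xi R\,dq .
\end{align}
Let $V(\xi)=\int_{-\infty}^\xi|dQ|$ and $N(\xi)=|\omega|^{-1}\int_{-\infty}^\xi V\,|dq|$. Integration by parts bounds the term without $R$ by $2V/|\omega|$. If $N<1/9$, the first equation is therefore a contraction on the set $|R|\leq3V/|\omega|$. Hence
\begin{align}
|R|\leq\frac{3V}{|\omega|},\qquad |\ln f_+|\leq3N .
\label{eq:weak}
\end{align}

In the subsonic valley, $|Q|=\frac12|1-\delta|\sqrt{U/c^2}\sqrt{\bar\lambda-U}$. Both square roots are monotonic in $w$, since $d(U/c^2)/dw=k^2e^{2\delta w}(e^{2w}-1)$, and $U/c^2<1/(2\delta)$. Thus $V\leq C\sqrt{\bar\lambda}$, while $\int|dq|\leq C\ln\bar\lambda$. It follows that $N\to0$ and $\alpha_{\rm sub}\to1$.

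In the supersonic valley, we take $\xi_0=0$ and define $r_\omega$ by $e^{k^2r_\omega}=|\omega|/(k^2\sqrt{2\bar\lambda})$. In the band~(\ref{eq:band}), both $r_\omega$ and $w_*-r_\omega$ tend to infinity. For $1\leq w<w_*$, Eq.~(\ref{eq:xiw}) gives
\begin{align}
|\omega|\,\xi_w\leq\frac{Ce^{-k^2(w-r_\omega)}}{\sqrt{\min(1,w_*-w)}} .
\label{eq:dom}
\end{align}
At fixed $w-r_\omega$, Eqs.~(\ref{eq:xiw}) and~(\ref{eq:dom}) show that $X\to-ie^{-k^2(w-r_\omega)}$, together with its derivative.

For $w\leq r_\omega$ we have $U<\bar\lambda/2$, so $|Q|$ is increasing and $V=|Q|\leq C|\omega|e^{k^2(w-r_\omega)}$. Equation~(\ref{eq:weak}) then gives Eq.~(\ref{eq:match}). Hence $u$ converges to Eq.~(\ref{eq:bessel}), with $s$ equal to
\begin{align}
\nu\equiv\frac{1-\delta}{2k^2}=\frac{3-\gamma}{2(\gamma+1)} .
\end{align}

It remains to pass from $w=r_\omega+A$, with $A$ large and fixed, to the bottom $w=w_*$. The variables $y_\pm=e^{\pm(1-\delta)(w-r_\omega)/2}u_\pm$ satisfy
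\begin{align}
\frac{dy_\pm}{dw}=-\frac{i\omega}{2}\,\xi_w\,e^{\pm(1-\delta)(w-r_\omega)}\,y_\mp .
\end{align}
By Eq.~(\ref{eq:dom}), the coefficients have integrals of order $e^{-(k^2-|1-\delta|)A}$ over this interval, and $k^2>|1-\delta|$. By Eq.~(\ref{eq:bessel}), the limiting values of $y_\pm$ at $r_\omega+A$ stay bounded as $A\to\infty$. So $u_+u_-=y_+y_-$ changes by an amount that vanishes as $A\to\infty$. Equation~(\ref{eq:wron}) now gives
\begin{align}
\alpha_{\rm sup}\to\frac1\pi\,\Gamma(\tfrac12-\nu)\,\Gamma(\tfrac12+\nu)=\sec\pi\nu .
\end{align}

The mode equation~(\ref{eq:mode}) thus tends to $e^{iz}\sec\pi\nu=1$. By Hurwitz's theorem, each $n$ in the band~(\ref{eq:band}) gives a growing mode with
\begin{align}
T\omega_n=2\pi n+i\ln\sec\frac{\pi(3-\gamma)}{2(\gamma+1)}+o(1).
\label{eq:deep}
\end{align}
The growth rate is of order $\kappa/\ln\bar\lambda$. In each circuit, the energy of the forward wave is multiplied in the limit by $\sec^2\pi\nu$. This factor is $2$ for a monatomic gas and $4$ for a diatomic gas. It is $4/3$ for $\gamma=2$, where the equations are those of shallow water.

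\section{Summary and discussions}
\label{sec:summary}

We have written the flow and the sound waves of the tube model~\cite{TTS} as the convergent series~(\ref{eq:flow}) and~(\ref{eq:waves}), for any $\gamma>1$ and any amplitude. The growing modes of a toroidal tube are the roots of Eq.~(\ref{eq:mode}). The wavy toroidal tube has infinitely many of them unless $\gamma=3$, with the rates~(\ref{eq:main}) at high frequency and~(\ref{eq:deep}) in a deep tube. Repeating a mode periodically shows that the tubes with several pairs of horizons suggested in Ref.~\cite{TTS} are unstable too. On the other hand, the profiles~(\ref{eq:dual}) have no growing mode, so the instability can be removed by shaping the two valleys differently.

\medskip

This instability is distinct from the blueshift at the white hole. The difference is clearest for $\gamma=3$, where $a_\pm$ are constant along the sound rays. There $\tilde j$ and $\tilde B$ stay bounded, while $\tilde\rho$ and $\tilde v$ grow like $e^{\kappa t}$ in a shrinking neighborhood of $x_{\rm W}$. In the laser instability, the mass flux and the Bernoulli function themselves grow, through a wave that circulates around the whole tube.

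\medskip

Our results have limitations. They concern the linearized equations of a one-dimensional perfect fluid, and we have not treated the shock that the blueshift is expected to produce. We have not decided whether the lowest modes grow at a given $\bar\lambda$. In the near-sonic regime the laser instability is weak, since Eq.~(\ref{eq:upper}) gives $T\im\omega={\cal O}(\bar\lambda)$, and the blueshift is much faster. A deep tube is therefore the natural place to look for it. It would be interesting to know whether the gain survives when the white hole is replaced by a standing shock, and how it combines with the dispersive laser effect in a ring condensate.

\begin{thebibliography}{99}
\bibitem{Hawking} S.~W.~Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. Lett. {\bf 46}, 1351 (1981).
\bibitem{Sakagami} M.~Sakagami and A.~Ohashi, Prog. Theor. Phys. {\bf 107}, 1267 (2002).
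\bibitem{BLV} C.~Barcel\'o, S.~Liberati and M.~Visser, Living Rev. Rel. {\bf 8}, 12 (2005).
\bibitem{Hong} J.~M.~Hong, C.-H.~Hsu, Y.-C.~Lin and W.~Liu, J. Differential Equations {\bf 254}, 1957 (2013).
\bibitem{Ohnawa} M.~Ohnawa and M.~Suzuki, ``Asymptotic stability of transonic steady nozzle flows,'' arXiv:2610.33951.
\bibitem{Kulikovskii} A.~G.~Kulikovskii and F.~A.~Slobodkina, J. Appl. Math. Mech. {\bf 31}, 623 (1967).
\bibitem{Leonhardt} U.~Leonhardt, T.~Kiss and P.~\"Ohberg, ``Theory of elementary excitations in unstable Bose-Einstein condensates,'' arXiv:cond-mat/0211462.
\bibitem{Corley} S.~Corley and T.~Jacobson, Phys. Rev. D {\bf 59}, 124011 (1999).
\bibitem{Coutant} A.~Coutant and R.~Parentani, ``Black hole lasers, a mode analysis,'' arXiv:0912.2755.
\bibitem{Delhom} A.~Delhom and L.~Giacomelli, ``Analogue gravity with Bose-Einstein condensates,'' arXiv:2512.14209, Sec.~7.5.
\bibitem{Garay} L.~J.~Garay, J.~R.~Anglin, J.~I.~Cirac and P.~Zoller, Phys. Rev. Lett. {\bf 85}, 4643 (2000).
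\bibitem{Jain} P.~Jain, A.~S.~Bradley and C.~W.~Gardiner, Phys. Rev. A {\bf 76}, 023617 (2007), arXiv:0705.3093.
\bibitem{TTS} R.~Tsuda, S.~Tomizawa and R.~Suzuki, ``Acoustic black and white holes of potential flow in a tube,'' arXiv:2303.03240.
\bibitem{Majdalani} J.~Majdalani and B.~A.~Maicke, ``Inversion of the fundamental thermodynamic equations for isentropic nozzle flow analysis,'' J. Eng. Gas Turbines Power {\bf 134}, 031201 (2012).
\bibitem{ZS} V.~E.~Zakharov and A.~B.~Shabat, Sov. Phys. JETP {\bf 37}, 823 (1973).
\bibitem{Bremmer} H.~Bremmer, Commun. Pure Appl. Math. {\bf 4}, 105 (1951).
\bibitem{Anderson} P.~R.~Anderson, R.~Balbinot, A.~Fabbri and R.~Parentani, ``Gray-body factor and infrared divergences in 1D BEC acoustic black holes,'' arXiv:1404.3224.
\bibitem{Fabbri} A.~Fabbri, R.~Balbinot and P.~R.~Anderson, ``Scattering coefficients and gray-body factor for 1D BEC acoustic black holes: exact results,'' arXiv:1512.08447.
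\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Secs.~10.29, 10.30 and 10.40.
\bibitem{Pokrovskii} V.~L.~Pokrovskii and I.~M.~Khalatnikov, Sov. Phys. JETP {\bf 13}, 1207 (1961).
\bibitem{Berry} M.~V.~Berry, J. Phys. A {\bf 15}, 3693 (1982).
\end{thebibliography}

\end{document}
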